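\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A short proof of the spreading theorem for nonlocal Fisher-KPP equations with time-dependent kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
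\maketitle

\begin{abstract}
Jin and Zhou determined the spreading speeds of a nonlocal Fisher-KPP equation whose kernel is measurable in time, asymmetric, and allowed to vanish near the origin. We give a short, self-contained proof of their theorem under the same hypotheses. The lower estimate rests on one inequality, which bounds the solution from below by the fundamental solution of the dispersal equation. Together with Chebyshev's inequality, it shows that an interval on which the solution exceeds a small constant expands at the required rate. The same inequality gives the initial positivity and the convergence to one. No travelling subsolution is constructed, and one argument covers all positions of the infimum in the speed formula.

\vspace{0.2in}
\noindent\textbf{Key words}. spreading speed; nonlocal dispersal; uniform mean; exponential change of measure.

\vspace{0.1in}
\noindent\textbf{2020 Mathematics Subject Classification}. 35K57; 35B40; 45K05; 60F10.
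\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{Pb}
\begin{cases}
\displaystyle \partial_tu(t,x)=\int_\R K(t,x-y)[u(t,y)-u(t,x)]\dd y+u(t,x)f(t,u(t,x)),& t>0,\ x\in\R,\\
u(0,x)=u_0(x),& x\in\R,
\end{cases}
\end{equation}
with a nonnegative kernel $K$, a reaction of Fisher-KPP type, and a uniformly continuous datum $u_0$ with values in $[0,1]$.

The theory of spreading speeds goes back to Aronson and Weinberger \cite{AW} for local diffusion, and to Diekmann \cite{Di} and Weinberger \cite{We} for integral equations and recursions. Autonomous equations with asymmetric kernels have been treated by Weinberger's method in \cite{FKT}, by explicit subsolutions in \cite{XLR}, and by principal eigenvalues in \cite{DFN}. Ducrot and Jin \cite{DJ} allowed the reaction to depend on time, under an inequality between the growth rate and the mass of the kernel.

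Jin and Zhou \cite{JZ} removed this inequality and allowed the kernel to depend on time as well. Their lower estimate uses a family of exponential-cosine subsolutions with time correctors, a comparison principle on moving intervals, and an intermediate value argument for the centers of the subsolutions. Separate lemmas give positivity and convergence to $1$. The speed formula is divided into four cases, and the last case requires a study of the speeds of truncated kernels.

\vspace{1ex}

Our proof starts from the fact that convolutions commute. The fundamental solution $\pi_{s,t}$ of the dispersal equation is therefore an explicit probability measure, which depends on $K$ only through $\int_s^tK(\tau,\cdot)\dd\tau$. If $u(s,\cdot)\ge\delta$ on an interval $I$, we show that, for each $\theta\in(0,1)$,
\begin{equation}\label{eq:intro}
u(t,x)\ge\min\Big\{\theta,\ \delta\exp\int_s^t\min_{0\le v\le\theta}f(\tau,v)\dd\tau\Big\}\,\pi_{s,t}(x-I).
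\end{equation}
For small $\theta$ and $\delta$ and a long time step $T$, this yields $u(s+T,x)\ge\delta\mu(x-I)$, with a measure $\mu$ that does not depend on $s$. Given two speeds $a_0<b_0$ in the spreading interval, we can arrange that $\mu$ has mass at least one near $a_0T$ and also near $b_0T$. The bound $u\ge\delta$ then passes from a long interval $I$ to $I+[a_0T,b_0T]$, and we iterate. A last use of \eqref{eq:intro}, with $\theta$ close to $1$, gives the convergence to $1$.

The theorem belongs to \cite{JZ}, and the tools used here are classical. Comparison with a linear recursion at small densities is an idea of Weinberger \cite{We}. Cabr\'e and Roquejoffre \cite{CR} iterated a fixed-time lower bound from the linear semigroup in their work on fractional diffusion. Using a large deviation estimate on long time blocks is standard for branching random walks; see Biggins \cite{Bi77,Bi10}. Lemma~\ref{lem:mass} below is a form of Cram\'er's lower bound, and we prove it by the usual truncation and change of measure \cite[Section~2.2]{DZ}. For autonomous kernels the series for $\pi_{s,t}$ is well known; see \cite{AMRT} and, for a recent use with heavy tails, \cite{Hu}. Our lower approximation of $K$ applies the least mean of Nadin and Rossi \cite{NR} to each jump length. The contribution of this paper is to combine these tools so that they replace the constructions of \cite{JZ}. No result from these papers is assumed in the proof.

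Section~\ref{sec2} contains the hypotheses and the theorem. In Section~\ref{sec:pre} we prove \eqref{eq:intro} and an elementary lemma on the speeds. The theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} applies the proof to an example that the theorem does not cover.

\section{Assumptions and main results}\label{sec2}

The hypotheses in this section are those of \cite{JZ}.

\begin{definition}
A number $\av h$ is the uniform mean of $h\in L^\infty(0,\infty)$ if $\frac1T\int_s^{s+T}h(t)\dd t\to\av h$ as $T\to\infty$, uniformly in $s\ge0$.
\end{definition}

\begin{assumption}\label{ass:f}
The function $f:[0,\infty)\times[0,1]\to\R$ is measurable in $t$ and $L$-Lipschitz in $u$, with $f(t,1)=0$. The rate $r(t):=f(t,0)$ has a uniform mean, and
$$
\essinf_{t\ge0}f(t,u)>0,\qquad f(t,u)\le r(t)\qquad\text{for all }0<u<1.
$$
\end{assumption}

\begin{assumption}\label{ass:k}
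The kernel $K\ge0$ is measurable, and $k(y):=\esssup_{t\ge0}K(t,y)$ satisfies $\int_\R k(y)e^{\eta|y|}\dd y<\infty$ for some $\eta>0$. For almost every $y$, the function $K(\cdot,y)$ has a uniform mean $\overline K(y)$, and $\int_\R\overline K(y)\dd y>0$.
\end{assumption}

Let $i_-<0<i_+$ be the endpoints, possibly infinite, of the interval $\{\lambda:\int_\R k(y)e^{\lambda y}\dd y<\infty\}$. For every real $\lambda$, put
$$
H(\lambda):=\int_\R\overline K(y)(e^{\lambda y}-1)\dd y+\av r\in(-\infty,+\infty].
$$
This function is finite and smooth on $(i_-,i_+)$. The speeds are
$$
c_+^*:=\inf_{0<\lambda<i_+}\frac{H(\lambda)}{\lambda},\qquad
c_-^*:=\inf_{i_-<\lambda<0}\frac{H(\lambda)}{-\lambda}.
$$
We call the positive direction \emph{exceptional} if $i_+<\infty$, the quotient $H(\lambda)/\lambda$ is strictly decreasing on $(0,i_+)$, and $H$ and $H'$ have finite left limits at $i_+$ with $H'(i_+-)<H(i_+-)/i_+$. This is Case~(iv) of \cite[Proposition~2.4]{JZ}. The negative direction is exceptional if the same holds for the reflected kernel $K(t,-y)$.

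\begin{assumption}\label{ass:end}
If the positive direction is exceptional, then $\int_0^\infty\overline K(y)e^{\lambda y}\dd y=\infty$ for all $\lambda>i_+$. If the negative direction is exceptional, then $\int_{-\infty}^0\overline K(y)e^{\lambda y}\dd y=\infty$ for all $\lambda<i_-$.
\end{assumption}

\begin{theorem}[{\cite[Theorem~2.7]{JZ}}]\label{thm}
Under Assumptions~\ref{ass:f}--\ref{ass:end}, one has $c_+^*+c_-^*>0$. Let $u$ solve \eqref{Pb}, where $u_0\not\equiv0$ is uniformly continuous and $0\le u_0\le1$.
\begin{itemize}
\item[(i)] If $u_0$ has compact support and $\varepsilon>0$, then
$$
\lim_{t\to\infty}\sup_{x\ge(c_+^*+\varepsilon)t}u(t,x)=0,\qquad
\lim_{t\to\infty}\sup_{x\le-(c_-^*+\varepsilon)t}u(t,x)=0.
$$
\item[(ii)] If $-c_-^*<a<b<c_+^*$, then
\begin{equation}\label{eq:inner}
\lim_{t\to\infty}\sup_{at\le x\le bt}|u(t,x)-1|=0.
\end{equation}
\end{itemize}
\end{theorem}

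\begin{remark}\label{rem}
Define
\begin{equation}\label{eq:cbar}
\bar c_\pm:=\inf_{\lambda>0}\frac{H(\pm\lambda)}{\lambda}\le c_\pm^*.
\end{equation}
We prove \eqref{eq:inner} for all $-\bar c_-<a<b<\bar c_+$ under Assumptions~\ref{ass:f} and~\ref{ass:k} alone. Assumption~\ref{ass:end} serves only to show that $\bar c_\pm=c_\pm^*$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

Assumptions~\ref{ass:f} and~\ref{ass:k} hold throughout. After a change on a null set, $K$ is Borel and $K(t,y)\le k(y)$ everywhere. We write
$$
k_0(t):=\int_\R K(t,y)\dd y,\qquad \mathcal A(t)v:=K(t,\cdot)*v-k_0(t)v.
$$
Since $f(t,1)=0$, we have $|f|\le L$, and $u\mapsto uf(t,u)$ is $2L$-Lipschitz on $[0,1]$.

For $0<\theta<1$, set $r_\theta(t):=\min_{0\le v\le\theta}f(t,v)$. There is a constant $h_\theta>0$ such that
\begin{equation}\label{eq:rtheta}
r(t)-L\theta\le r_\theta(t)\le L,\qquad r_\theta(t)\ge h_\theta\qquad\text{for a.e. }t.
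\end{equation}
Indeed, $h(v):=\essinf_tf(t,v)$ is Lipschitz, and it is positive on $[0,1)$ because $h(0)\ge h(1/2)$. For almost every $t$, the inequality $f(t,v)\ge h(v)$ holds for all rational $v$, hence for all $v$. So we may take $h_\theta=\min_{[0,\theta]}h$. In particular, $H(0)=\av r>0$.

\subsection{Comparison with the dispersal equation}

We begin with the usual maximum principle.

\begin{lemma}\label{lem:max}
Let $w$ be a bounded Borel function on $[s,s']\times\R$ that is Lipschitz in $t$, uniformly in $x$. Suppose that $w(s,\cdot)\ge0$ and that, for some constant $C\ge0$ and every $x$,
$$
\partial_tw\ge\mathcal A(t)w-C|w|\qquad\text{for a.e. }t.
$$
Then $w\ge0$.
\end{lemma}

\begin{proof}
Let $w^-=\max\{-w,0\}$ and $N(t)=\sup_xw^-(t,x)$. Where $w<0$ we have $-k_0w\ge0$, so $\partial_tw\ge-(\|k\|_1+C)N$. Hence $\partial_tw^-\le(\|k\|_1+C)N$ for almost every $t$. Integration gives $N(t)\le(\|k\|_1+C)\int_s^tN$, and $N=0$ by Gronwall's inequality.
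\end{proof}

If $uf(t,u)$ is extended by zero outside $[0,1]$, Picard iteration gives a unique global solution of \eqref{Pb}, uniformly continuous in $x$ and locally Lipschitz in $t$ for the supremum norm. Lemma~\ref{lem:max}, applied to $u$ and $1-u$, shows that $0\le u\le1$.

For $0\le J\in L^1(\R)$, consider the finite measure
$$
\E(J):=\sum_{m=0}^\infty\frac{J^{*m}}{m!},
$$
where $J^{*0}$ is the Dirac mass at $0$. It is nondecreasing in $J$, and Tonelli's theorem gives
\begin{equation}\label{eq:laplace}
\int_\R e^{\lambda y}\,\E(J)(\mathrm dy)=\exp\int_\R J(y)e^{\lambda y}\dd y\qquad(\lambda\in\R).
\end{equation}
For $t\ge s\ge0$, define
$$
\pi_{s,t}:=e^{-\int_s^tk_0}\,\E(Q_{s,t}),\qquad Q_{s,t}:=\int_s^tK(\tau,\cdot)\dd\tau.
$$
By \eqref{eq:laplace} with $\lambda=0$, this is a probability measure. The map $t\mapsto Q_{s,t}\in L^1(\R)$ is Lipschitz, with derivative $K(t,\cdot)$ almost everywhere. Since convolution is commutative, $\partial_tQ_{s,t}^{*m}=mK(t,\cdot)*Q_{s,t}^{*(m-1)}$, and the series can be differentiated term by term in total variation. Thus, for every bounded Borel function $\phi$, the function $v=\pi_{s,t}*\phi$ is Lipschitz in $t$, uniformly in $x$, and satisfies
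$$
\partial_tv=\mathcal A(t)v\quad\text{for a.e. }t>s,\qquad v(s,\cdot)=\phi.
$$

\begin{lemma}\label{lem:key}
The solution of \eqref{Pb} satisfies
\begin{equation}\label{eq:above}
u(t,\cdot)\le e^{\int_0^tr}\,\pi_{0,t}*u_0.
\end{equation}
If $u(s,\cdot)\ge\delta>0$ on an interval $I$, then for all $0<\theta<1$, $t\ge s$ and $x\in\R$,
\begin{equation}\label{eq:key}
u(t,x)\ge\min\big\{\theta,\ \delta e^{\int_s^tr_\theta}\big\}\,\pi_{s,t}(x-I).
\end{equation}
\end{lemma}

\begin{proof}
The right side $v$ of \eqref{eq:above} solves $\partial_tv=\mathcal Av+rv$, while $\partial_tu\le\mathcal Au+ru$. Lemma~\ref{lem:max} applies to $v-u$ with $C=L$.

Let $q(t)$ be the minimum in \eqref{eq:key}. Since $r_\theta\ge0$, we have $q'\le r_\theta q$ almost everywhere. The right side of \eqref{eq:key} is $v=q(t)\,\pi_{s,t}*\mathbf 1_I$. It takes values in $[0,\theta]$, so
$$
\partial_tv-\mathcal Av\le r_\theta v\le vf(t,v).
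$$
Also $v(s,\cdot)\le\delta\mathbf 1_I\le u(s,\cdot)$. Lemma~\ref{lem:max} applies to $u-v$ with $C=2L$.
\end{proof}

\subsection{Uniform means and the speed formula}

The quantity $\sup_{s\ge0}\big|\frac1T\int_s^{s+T}K(t,y)\dd t-\overline K(y)\big|$ is at most $k(y)$ and tends to zero for almost every $y$. By dominated convergence,
\begin{equation}\label{eq:means}
\Big\langle\int_\R K(\cdot,y)\varphi(y)\dd y\Big\rangle=\int_\R\overline K(y)\varphi(y)\dd y
\qquad\text{whenever }k\varphi\in L^1(\R).
\end{equation}

\begin{lemma}\label{lem:speeds}
One has $-\bar c_-<H'(0)<\bar c_+$. If Assumption~\ref{ass:end} holds, then $\bar c_\pm=c_\pm^*$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\bar c_+$. The function $\psi(\lambda)=\int_\R\overline K(y)(e^{\lambda y}-1-\lambda y)\dd y$ is convex and nonnegative, with $\psi(0)=0<\psi(\eta)$. Considering $\lambda\le\eta$ and $\lambda\ge\eta$ in turn, we get
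$$
\frac{H(\lambda)}\lambda-H'(0)=\frac{\av r+\psi(\lambda)}{\lambda}\ge\frac{\min\{\av r,\psi(\eta)\}}{\eta}>0\qquad(\lambda>0).
$$
This proves the first assertion.

Suppose that $\bar c_+<c_+^*$, so that $H(\lambda_1)/\lambda_1<c_+^*$ for some $\lambda_1>0$. Then $H$ is finite and continuous on $[0,\lambda_1]$ and smooth on $(0,\lambda_1)$. Since $H(\lambda)/\lambda\ge c_+^*$ on $(0,i_+)$, continuity forces $i_+<\lambda_1$ and $H(i_+)/i_+>H(\lambda_1)/\lambda_1$. Hence $g(\lambda):=\lambda H'(\lambda)-H(\lambda)=\lambda^2(H(\lambda)/\lambda)'$ is negative somewhere in $(i_+,\lambda_1)$. As $g'=\lambda H''\ge0$, it follows that $g<0$ on $(0,i_+]$. The positive direction is therefore exceptional, and $H(\lambda_1)<\infty$ contradicts Assumption~\ref{ass:end}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Lemma~\ref{lem:speeds} gives $c_+^*+c_-^*>0$. It remains to prove (i), and to prove \eqref{eq:inner} for $-\bar c_-<a<b<\bar c_+$.

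\subsection{Upper estimates}\label{sec:up}

Let $u_0$ have compact support and let $\lambda>0$. Then $u_0(x)\le Me^{-\lambda x}$ for some $M$, and \eqref{eq:above} and \eqref{eq:laplace} give
\begin{equation}\label{eq:exp}
u(t,x)\le M\exp\Big\{-\lambda x+\int_0^t\Big(r(\tau)+\int_\R K(\tau,y)(e^{\lambda y}-1)\dd y\Big)\dd\tau\Big\}.
\end{equation}
Choose $\lambda\in(0,i_+)$ with $H(\lambda)<\lambda(c_+^*+\varepsilon)$. By \eqref{eq:means}, the time integral equals $H(\lambda)t+o(t)$. Thus $u\to0$ uniformly on $x\ge(c_+^*+\varepsilon)t$. Reflection gives the other limit in (i).

\subsection{A lower bound with a time-independent measure}

For integers $n\ge2$, define
\begin{align*}
J_n(y)&:=\mathbf 1_{[-n,n]}(y)\inf_{s\ge0,\ T\ge n}\frac1T\int_s^{s+T}K(t,y)\dd t,\\
\rho_n&:=\inf_{s\ge0,\ T\ge n}\frac1T\int_s^{s+T}\big(r(t)-k_0(t)\big)\dd t-\frac Ln.
\end{align*}
The infimum can be restricted to rational $s$ and $T$, so $J_n$ is measurable. By the definition of the uniform mean and \eqref{eq:means}, we have $J_n\uparrow\overline K$ almost everywhere and $\rho_n\uparrow\av r-\int_\R\overline K$. Each function
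$$
H_n(\lambda):=\int_\R J_n(y)e^{\lambda y}\dd y+\rho_n
$$
is smooth on $\R$, and monotone convergence gives $H_n(\lambda)\uparrow H(\lambda)$ for every real $\lambda$, including those with $H(\lambda)=\infty$. Set
$$
\mu_{n,T}:=e^{\rho_nT}\E(TJ_n),\qquad\text{so that}\qquad\int_\R e^{\lambda y}\mu_{n,T}(\mathrm dy)=e^{TH_n(\lambda)}.
$$

Let $T\ge n$ and $0<\delta\le e^{-LT}/n$, and take $\theta=1/n$. By \eqref{eq:rtheta} and $Q_{s,s+T}\ge TJ_n$,
$$
\delta e^{\int_s^{s+T}r_\theta}\le\theta,\qquad e^{\int_s^{s+T}r_\theta}\,\pi_{s,s+T}\ge\mu_{n,T}.
$$
Hence \eqref{eq:key} shows that, for every $s\ge0$ and every interval $I$,
\begin{equation}\label{eq:step}
u(s,\cdot)\ge\delta\ \text{ on }I\quad\Longrightarrow\quad u(s+T,x)\ge\delta\,\mu_{n,T}(x-I)\ \text{ for all }x\in\R.
\end{equation}

The next lemma locates the mass of $\mu_{n,T}$.

\begin{lemma}\label{lem:mass}
Let $-\bar c_-<c<\bar c_+$ and $\varepsilon>0$. For every sufficiently large $n$,
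$$
\lim_{T\to\infty}\mu_{n,T}\big([(c-\varepsilon)T,(c+\varepsilon)T]\big)=\infty.
$$
\end{lemma}

\begin{proof}
Put $G(\lambda)=H(\lambda)-c\lambda$ and $G_n(\lambda)=H_n(\lambda)-c\lambda$. We have $G(0)>0$, and \eqref{eq:cbar} gives $G(\lambda)\ge\kappa|\lambda|$ with $\kappa=\min\{\bar c_+-c,\bar c_-+c\}>0$. Fix $R>G(0)/\kappa$. The open sets $\{G_n>0\}$ increase with $n$ and cover the compact interval $[-R,R]$. So, for all large $n$,
$$
G_n>0\ \text{ on }[-R,R],\qquad G_n(\pm R)>G(0)\ge G_n(0).
$$
The minimum of $G_n$ over $[-R,R]$ is then attained at an interior point $\lambda$, where
$$
H_n'(\lambda)=c,\qquad G_n(\lambda)>0.
$$

The probability measure $e^{\lambda y-TH_n(\lambda)}\mu_{n,T}(\mathrm dy)$ has logarithmic Laplace transform $\xi\mapsto T[H_n(\lambda+\xi)-H_n(\lambda)]$. Its mean is therefore $cT$ and its variance is $TH_n''(\lambda)$. Fix $\sigma>0$ with $\sigma^2\ge2H_n''(\lambda)$. By Chebyshev's inequality, this measure gives mass at least $1/2$ to $B_T=\{y:|y-cT|\le\sigma\sqrt T\}$. Since $\lambda y\le\lambda cT+|\lambda|\sigma\sqrt T$ on $B_T$,
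$$
\mu_{n,T}(B_T)\ge\tfrac12\exp\big\{TG_n(\lambda)-|\lambda|\sigma\sqrt T\big\}\longrightarrow\infty.
$$
Finally, $B_T\subset[(c-\varepsilon)T,(c+\varepsilon)T]$ for large $T$.
\end{proof}

\subsection{Lower estimate on expanding intervals}

\begin{proposition}\label{prop}
Let $-\bar c_-<a_0<b_0<\bar c_+$. There are $T,\delta>0$ and a compact interval $I_0$ such that
$$
u((j+1)T,\cdot)\ge\delta\quad\text{on }I_j:=I_0+[ja_0T,jb_0T],\qquad j=0,1,2,\dots
$$
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ with $-\bar c_-<a_0-\varepsilon$ and $b_0+\varepsilon<\bar c_+$, and apply Lemma~\ref{lem:mass} with $c=a_0-\varepsilon$ and with $c=b_0+\varepsilon$. We obtain $n$ with $\int_\R J_n>0$, and then $T\ge n$, such that $\mu:=\mu_{n,T}$ gives mass at least $1$ to each of
$$
E_-=[(a_0-2\varepsilon)T,\,a_0T],\qquad E_+=[b_0T,\,(b_0+2\varepsilon)T].
$$
Let $\ell=(b_0-a_0+4\varepsilon)T$.

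We first find $I_0$. The datum $u_0$ is bounded below by a positive constant on some bounded open interval $U$. By \eqref{eq:step}, $u(T,\cdot)>0$ on $U+\supp\mu$. The measure $J_n(y)\dd y$ is nonzero and has no atoms, so its support contains points $y_1<y_2$ with $y_2-y_1<|U|$. For every $m$, the measure $\mu$ dominates a positive multiple of $J_n^{*m}$. Hence $\supp\mu$ contains the points $my_1+i(y_2-y_1)$, $0\le i\le m$. Consecutive translates of $U$ by these points overlap, so their union is an interval of length greater than $m(y_2-y_1)$. Taking $m$ large and using the continuity of $u(T,\cdot)$, we find a compact interval $I_0$ of length $\ell$ and $0<\delta\le e^{-LT}/n$ with $u(T,\cdot)\ge\delta$ on $I_0$.

Now suppose that the assertion holds for $j$, and let $x\in I_{j+1}=I_j+[a_0T,b_0T]$. The interval $x-I_j=[\alpha,\beta]$ has length at least $\ell$ and meets $[a_0T,b_0T]$; that is, $\alpha\le b_0T$ and $\beta\ge a_0T$. If $\beta\ge(b_0+2\varepsilon)T$, it contains $E_+$. Otherwise $\alpha\le\beta-\ell<(a_0-2\varepsilon)T$, and it contains $E_-$. In both cases $\mu(x-I_j)\ge1$, and \eqref{eq:step} gives $u((j+2)T,x)\ge\delta$.
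\end{proof}

\subsection{Convergence to one}

Let $-\bar c_-<a_0<a<b<b_0<\bar c_+$, and take $T$, $\delta$ and $I_j$ from Proposition~\ref{prop}. Fix $\theta\in(0,1)$, and choose $S>0$ with $\delta e^{h_\theta S}\ge\theta$. For large $t$, select $s=(j+1)T$ with $S\le t-s\le S+T$.

The endpoints of $I_j$ are $a_0t+O(1)$ and $b_0t+O(1)$. With $\gamma=\frac12\min\{a-a_0,b_0-b\}$, it follows that $x-I_j\supset[-\gamma t,\gamma t]$ for all $x\in[at,bt]$ once $t$ is large. The probability measure $\pi_{s,t}$ is dominated by the finite measure $\nu:=\E((S+T)k)$, which does not depend on $t$. The minimum in \eqref{eq:key} equals $\theta$ by the choice of $S$, so
$$
\inf_{at\le x\le bt}u(t,x)\ge\theta\Big(1-\nu\big(\{y:|y|>\gamma t\}\big)\Big)\longrightarrow\theta\qquad\text{as }t\to\infty.
$$
Since $\theta<1$ is arbitrary and $u\le1$, this proves \eqref{eq:inner}, and with it Theorem~\ref{thm}.\qed

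\section{An example}\label{sec:ex}

When Assumption~\ref{ass:end} fails, Remark~\ref{rem} can still give the exact speed.

\begin{example}
Let $u_0\not\equiv0$ have compact support, let $f(t,u)=1-u$, and take the following kernel from \cite[Example~5.2]{JZ}:
$$
K(t,y)=\tfrac1{100}\mathbf 1_{[0,1]}(y)+e^{-y}\mathbf 1_{\{y\ge0,\ 0<t<e^{-5y}\}}.
$$
It is shown there that $u(t,t/2)\to0$, although $c_+^*\ge1$. The rightward spreading speed is in fact exactly $\bar c_+$.
\end{example}

\begin{proof}
Here $H(\lambda)=1+\frac1{100}\int_0^1(e^{\lambda y}-1)\dd y$, and $6H'(6)-H(6)=(e^6-148)/150>0$. So $H(\lambda)/\lambda$ increases on $[6,\infty)$, and $\bar c_+=\inf_{0<\lambda<6}H(\lambda)/\lambda$. For $0<\lambda<6$, the time integral in \eqref{eq:exp} is at most
$$
H(\lambda)t+\int_0^\infty e^{(\lambda-6)y}\dd y=H(\lambda)t+\frac1{6-\lambda}.
$$
Hence $u\to0$ uniformly on $x\ge(\bar c_++\varepsilon)t$ for every $\varepsilon>0$. Remark~\ref{rem} gives the matching lower estimate.
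\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AMRT} F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi and J. J. Toledo-Melero, \emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{Bi77} J. D. Biggins, Chernoff's theorem in the branching random walk, \emph{J. Appl. Probab.} 14 (1977), 630--636.

\bibitem{Bi10} J. D. Biggins, Branching out, arXiv:1003.4715, 2010.

\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre, The influence of fractional diffusion in Fisher-KPP equations, \emph{Comm. Math. Phys.} 320 (2013), 679--722.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Di} O. Diekmann, Run for your life. A note on the asymptotic speed of propagation of an epidemic, \emph{J. Differential Equations} 33 (1979), 58--73.

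\bibitem{DFN} Y. Du, X. Fang and W. Ni, Asymptotic limit of the principal eigenvalue of asymmetric nonlocal diffusion operators and propagation dynamics, arXiv:2503.22062, 2025.

\bibitem{DJ} A. Ducrot and Z. Jin, Spreading properties for non-autonomous Fisher-KPP equations with nonlocal diffusion, arXiv:2201.05794, 2022.

\bibitem{FKT} D. Finkelshtein, Y. Kondratiev and P. Tkachov, Doubly nonlocal Fisher-KPP equation: Front propagation, arXiv:1804.10262, 2018.

\bibitem{Hu} Y. Hu, Nonlocal Fisher--KPP propagation with heavy tails, arXiv:2610.30986, 2026.

\bibitem{JZ} Z. Jin and T. Zhou, Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels, arXiv:2606.15226, 2026.

\bibitem{NR} G. Nadin and L. Rossi, Propagation phenomena for time heterogeneous KPP reaction-diffusion equations, \emph{J. Math. Pures Appl.} 98 (2012), 633--653.

\bibitem{We} H. F. Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} 13 (1982), 353--396.

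\bibitem{XLR} W.-B. Xu, W.-T. Li and S. Ruan, Spatial propagation in nonlocal dispersal Fisher-KPP equations, \emph{J. Funct. Anal.} 280 (2021), 108957.

\end{thebibliography}
\end{small}

\end{document}
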